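\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{carat}{Carath\'eodory Theorem}
\newtheorem*{compcarat}{Computable Carath\'eodory Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The complexity of the Carath\'eodory extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

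\begin{document}

\begin{abstract}
Binder, Rojas and Yampolsky proved that the extension of the Riemann map to the prime ends of a domain, and its inverse, are computable from the boundary. We determine their complexity. For $n$ digits, the optimal space is of order $n$ for the extension and of order $4^n$ for its inverse. From a picture of the boundary, the Riemann map in the interior is computed by threshold circuits of bounded depth, while the extension is exactly as hard as solving a maze. For one rectifiable Jordan domain with a polynomial-time computable boundary, computing the extension is $\mathsf{PSPACE}$-complete.
\end{abstract}

\maketitle

\section{Introduction}

Let $W\subset\CC$ be a bounded simply-connected domain which contains the origin. We write $\phi:W\to\DD$ for its Riemann map, with $\phi(0)=0$ and $\phi'(0)>0$, and we set $f=\phi^{-1}$. The boundary behaviour of these maps is described by a classical result.

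\begin{carat}
The map $\phi$ extends to a homeomorphism $\hat\phi$ of the prime end compactification $\widehat W$ onto $\overline\DD$.
\end{carat}

\noindent
Binder, Rojas and Yampolsky \cite[Theorem 4.3]{BRY} made it effective.

\begin{compcarat}
Equip $\widehat W$ with the crosscut distance. Given an oracle for $\partial W$, the maps $\hat\phi$ and $\hat f=\hat\phi^{-1}$ are computable.
\end{compcarat}

\noindent
This theorem gives no bound on the resources required. The complexity results of \cite{BRY} are lower bounds for Jordan domains in the Euclidean metric, and they come from poor moduli of continuity. They leave open the following question.

\medskip
\noindent
{\sl What does it cost to compute the Carath\'eodory extension, and does it cost more than the Riemann map itself?}

\medskip
\noindent
We find the optimal space for $\hat\phi$ and $\hat f$, up to constant factors, over all bounded simply-connected domains. We also identify the problem to which each of $\phi$ and $\hat\phi$ is equivalent: counting for the first, and solving a maze for the second. The results are stated in \S\ref{sec:results}, after some background on complexity (\S\ref{sec:comp}) and on prime ends (\S\ref{sec:carat}). The analytic tools are collected in \S\ref{sec:analysis}, and the proofs are in \S\ref{sec:proofs}.

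Computability of $\phi$ was characterized by Hertling \cite{Her}, and computability of boundary extensions was also studied by McNicholl \cite{McN}. The earlier complexity bounds for general domains concern the interior. Binder, Braverman and Yampolsky \cite{BBY} computed $n$ digits of $\phi(z)$ in randomized space $O(n)$ and in deterministic space $O(n^2)$, provided that $|\phi(z)|<1-2^{-n}$. They also reduced $\#\mathsf P$ and the majority function to the conformal radius. Binder and Braverman \cite{BB1} solved the underlying Dirichlet problem in space $O(n\sqrt{\log n})$. Rettinger obtained a $\#\mathsf P$ upper bound for $\phi$, as reported in \cite[Theorem 3.3]{RY}. That survey omits the restriction on $z$. Our Theorem~\ref{pspace} shows that the restriction cannot even be relaxed to $\dist(z,\partial W)\geq2^{-n}$, unless $\mathsf P^{\#\mathsf P}=\mathsf{PSPACE}$.

The recently announced equality $\mathsf L=\mathsf{BPL}$ \cite{OAI}, applied to the algorithm of \cite{BBY}, gives space $O(n)$ for the Dirichlet problem, and this could be used in proving our space bounds. We do not use it. We prove the stronger statement that circuits of bounded depth suffice.

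Several of our ingredients have precedents. Iterated Poisson integration on disks is the Schwarz alternating method, which Rettinger \cite{Ret} applied to the complexity of Riemann maps. Its rate of convergence is analogous to that of the walk on spheres \cite{BB2}, and we obtain it from a strong barrier in the sense of Ancona \cite{Anc}. Truncating an expansion by total degree is familiar from sparse grids. Encodings of Boolean formulas by planar mazes appear in \cite{ABCDR}. The added difficulty here is that the walls must form the boundary of one simply-connected domain. Our slit perturbations are a variant of the bumps in \cite{BBY}.

\section{Background in Complexity Theory}
\label{sec:comp}

\subsection{Domains and their pictures}
Fix a power of two $\rho\leq1/4$, and let $\cW$ be the class of simply-connected domains with $B(0,\rho)\subset W\subset\DD$. Any bounded pointed domain belongs to such a class after a translation and a dilation. The positive constants $C$ and $c$, and those implied by $O(\cdot)$, depend only on $\rho$ and may change from line to line. We set
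$$\delta(z)=\dist(z,\partial W),\qquad \Lambda_k=2^{-k}(\ZZ+i\ZZ).$$
Our examples will be built on the rectangle $S=\{|\Re z|<1/2,\ |\Im z|<1/4\}$.

As in \cite{BBY}, an \emph{oracle for $\partial W$} colours each \emph{pixel} $(k,a)$, $a\in\Lambda_k$. The pixel must be black if $\delta(a)\leq2^{-k}$ and white if $\delta(a)\geq2^{1-k}$; otherwise either colour is allowed. The boundary is \emph{polynomial-time computable} if some such colouring is computable in time polynomial in $k$. A \emph{picture of level $k$} is the table of colours of the pixels $(k,a)$ with $|a|\leq4$.

Given such a picture and $r\geq2^{3-k}$, call a point $z$ \emph{$r$-near} if a black pixel lies within $3r/2$ of it, and \emph{$r$-far} otherwise. Then
\begin{equation}\label{test}
z\text{ is $r$-far}\ \Rightarrow\ \delta(z)>r,\qquad z\text{ is $r$-near}\ \Rightarrow\ \delta(z)<2r.
\end{equation}

\subsection{Space and time}
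Algorithms are deterministic oracle Turing machines. The input, the queries and the answers all count towards the space used. An algorithm which halts in space $s$ therefore runs in time $2^{O(s)}$. An oracle for $\zeta\in\overline\DD$ returns, on query $k$, a point of $\Lambda_{k+1}$ within $2^{-k}$ of $\zeta$.

\subsection{Circuits and mazes}
A \emph{threshold circuit} has NOT gates, and AND, OR and majority gates with any number of inputs. We call a sequence of such circuits \emph{shallow} if the $n$-th one has size $2^{O(n)}$ and depth $O(1)$, and can be printed in space $O(n)$. A picture of level $O(n)$ has $2^{O(n)}$ bits, so this is the logspace-uniform class $\mathsf{TC}^0$. Shallow circuits can add $2^{O(n)}$ numbers with $O(n)$ digits each \cite{CSV}. By means of a table, they can also evaluate any function of $O(n)$ bits which is computable in space $O(n)$.

The problem \textsc{Maze} asks whether two given vertices are connected in a given subgraph of a square grid. It is solvable in logarithmic space \cite{Rei}. Hence shallow circuits, even with additional gates for \textsc{Maze}, can be evaluated recursively in space $O(n)$ with oracle access to their input bits. By \cite{ABCDR}, \textsc{Maze} is equivalent under bounded-depth reductions to finding the winner of a completed game of Hex, and it is hard for $\mathsf{NC}^1$.

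\section{Carath\'eodory Theory}
\label{sec:carat}

\subsection{The crosscut distance}
A \emph{crosscut} is an open arc in $W$ whose two ends converge to points of $\partial W$, possibly equal. For $x,y\in W$, consider all arcs in $W$ which join $x$ to $y$, and all crosscuts which separate both points from $0$. The \emph{crosscut distance} $\dist_C(x,y)$ is the infimum of their diameters. Only small distances matter, and we truncate it at $\rho$. This is a metric, and its completion is $\widehat W$; see \cite{Maz} and \cite[\S3]{BRY}. The latter paper uses closed curves around $x$ and $y$ in place of arcs, which gives the same infimum.

The \emph{clearance} of $z\in W$ is
$$b(z)=\sup_\gamma\min_\gamma\delta,$$
where $\gamma$ ranges over the paths in $W$ from $0$ to $z$. A crosscut which separates $z$ from $0$ meets all of these paths, so its diameter is at least $b(z)$. Therefore, for $x\in\widehat W$,
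\begin{equation}\label{local}
\dist_C(x,z)<\min(b(z),\rho)\ \Rightarrow\ x\in W\text{ and }|x-z|\leq\dist_C(x,z).
\end{equation}

\subsection{Computational representation of points of $\widehat W$}

\begin{defn}
A \emph{name} of $x\in\widehat W$ is a sequence of rational points $z_k\in W$, indexed by the $k$ with $2^{-k}\leq\rho$, such that $\dist_C(z_k,x)<2^{-k}$. It is \emph{reduced} if $z_k\in\Lambda_{k+10}$ and $b(z_k)\geq2^{-k-10}$ for all $k$.
\end{defn}

Names are the oracles for points used in \cite{BRY}. Every point of $\widehat W$ has a reduced name (Corollary~\ref{names}), so nothing is assumed about $W$ or $x$ by using them. The convention corresponds to asking that the $k$-th approximation of a real number have about $k$ digits.

\begin{rem}
No uniform bound is possible for arbitrary names. Cut $S$ along the line $\Re z=1/4$, and leave a gap of width $\eps$ at one of two fixed places. The two resulting domains have the same pictures up to level $\log_2(1/\eps)-O(1)$. Yet their values of $\phi(3/8)$ stay a fixed distance apart as $\eps\to0$.
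\end{rem}

\section{Statements of the main results}
\label{sec:results}

We begin with a single point of the domain.

\begin{thm}\label{circuits}
There is a constant $A$ with the following property. Let the input be a picture of level $An$ of a domain $W\in\cW$, and a point $z\in W\cap\Lambda_n$.
\begin{itemize}
\item[(a)] Shallow circuits compute $\phi'(0)$ to within $2^{-n}$. They also compute $\phi(z)$ to within $2^{-n}$ whenever $|\phi(z)|\leq1-2^{-n}$.
\item[(b)] Shallow circuits with gates for \textsc{Maze} compute $\phi(z)$ to within $2^{-n}$ whenever $b(z)\geq2^{-n}$.
\end{itemize}
\end{thm}

\noindent
Majority reduces to the computation of $\phi'(0)$ by \cite{BBY}, so part (a) is sharp. Part (b) leads to the quantitative form of the Computable Carath\'eodory Theorem.

\begin{thm}\label{main}
There are algorithms which, given $n$ and an oracle for the boundary of any $W\in\cW$, do the following.
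\begin{itemize}
\item[(a)] From a reduced name of $x\in\widehat W$, compute $\hat\phi(x)$ to within $2^{-n}$ in space $O(n)$.
\item[(b)] From an oracle for $\zeta\in\overline\DD$, compute the $n$-th term of a reduced name of $\hat f(\zeta)$ in space $O(4^n)$.
\end{itemize}
\end{thm}

When $\partial W$ is locally connected, $f$ has a continuous extension $\overline f:\overline\DD\to\overline W$. A function $\eta$ is a \emph{Carath\'eodory modulus} if every crosscut of diameter less than $r$ cuts off from $0$ a set of diameter less than $\eta(r)$. We obtain a quantitative form of the positive direction of \cite[Theorem 4.4]{BRY}.

\begin{cor}\label{lc}
Suppose that $|\overline f(\zeta)-\overline f(\zeta')|\leq2^{-n-1}$ whenever $|\zeta-\zeta'|\leq2^{-m}$. Given $n$, $m$ and oracles for $\partial W$ and $\zeta$, one can compute $\overline f(\zeta)$ to within $2^{-n}$ in space $O(n+m)$. If $\eta$ is a Carath\'eodory modulus, $r\leq\rho$ and $\max(r,\eta(r))\leq2^{-n-1}$, then one may take $m=O(r^{-2})$.
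\end{cor}

We now turn to lower bounds. The first shows that Theorem~\ref{circuits}(b) is sharp.

\begin{thm}\label{maze}
\textsc{Maze} reduces, by circuits of bounded depth and polynomial size, to the problem solved in Theorem~\ref{circuits}(b). This remains true if $\phi(z)$ is required only to within a fixed positive error.
\end{thm}

If $\partial W$ is polynomial-time computable, then Theorem~\ref{main}(a) computes $\hat\phi$ in polynomial space. The next result gives the converse for a single domain. In contrast with \cite[Theorem 4.7]{BRY}, the modulus of continuity plays no part in it.

\begin{thm}\label{pspace}
There is a Jordan domain $W\in\cW$ such that:
\begin{itemize}
\item $\partial W$ is rectifiable and polynomial-time computable;
\item $\phi$ is H\"older continuous on $\overline W$ in the Euclidean metric;
\item computing $\hat\phi$ is $\mathsf{PSPACE}$-complete.
\end{itemize}
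More precisely, a quantified Boolean formula of length $s$ can be decided in polynomial time from $O(s)$ digits of $\hat\phi$ at two boundary points. The coordinates of these points, and reduced names for them, are computable from the formula in polynomial time.
\end{thm}

Finally, both bounds of Theorem~\ref{main} are optimal, with no complexity-theoretic assumption.

\begin{thm}\label{lower}
For every large $n$, any algorithm for the task in Theorem~\ref{main}(a) queries at least $2^{cn}$ pixels on some input. Any algorithm for the task in Theorem~\ref{main}(b) queries at least $2^{c4^n}$ pixels on some input. Thus the optimal space and time are $\Theta(n)$ and $2^{\Theta(n)}$ for $\hat\phi$, and $\Theta(4^n)$ and $2^{\Theta(4^n)}$ for $\hat f$.
\end{thm}

\section{Preliminaries from Complex Analysis}
\label{sec:analysis}

\subsection{Distortion estimates}
Let $W\in\cW$. By the Schwarz Lemma,
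\begin{equation}\label{schwarz}
|z|\leq|\phi(z)|\leq|z|/\rho,\qquad |f'(\zeta)|\leq1/(1-|\zeta|).
\end{equation}
Let $R=(1-|\phi|^2)/|\phi'|$ be the conformal radius. Koebe's theorems \cite[\S1.3]{Pom} give
\begin{equation}\label{koebe}
\delta\leq R\leq4\delta,\qquad \delta(f(\zeta))\geq b(f(\zeta))\geq\frac{\rho}{16}(1-|\zeta|)^2.
\end{equation}
The bound for $b$ follows from the one for $\delta$, applied along a radius.

\subsection{Estimates for the crosscut distance}
The following bounds go back to Lavrentiev and Wolff.

\begin{prop}\label{twosided}
If $x,y\in\widehat W$ and $\tau=|\hat\phi(x)-\hat\phi(y)|>0$, then
$$c\tau^2\leq\dist_C(x,y)\leq C/\sqrt{\log(4/\tau)}.$$
\end{prop}

\begin{proof}
We may assume that $x,y\in W$ and that the distances involved are small. A crosscut of small diameter $d$ cuts off from $0$ a set whose image under $\phi$ has diameter at most $C\sqrt d$ \cite[Proposition 6.1]{BRY}. Now let $x$ and $y$ be joined by an arc of diameter $d$. If $\delta(x)\leq2d$, a crosscut contained in $\partial B(x,3d)$ separates this arc from $0$, and the same bound applies. Otherwise \eqref{koebe} gives $|\phi'|\leq C\delta^{-1/2}\leq Cd^{-1/2}$ on the segment $[x,y]$. This proves the first inequality.

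If $1-|\phi(x)|>\sqrt\tau$, then $f([\phi(x),\phi(y)])$ has diameter at most $C\sqrt\tau$ by \eqref{schwarz}. Otherwise both $\phi(x)$ and $\phi(y)$ lie within $r=2\sqrt\tau$ of a point $\xi\in\partial\DD$. By Wolff's Lemma \cite[\S5.3]{BRY}, for some $r'\in(r,\sqrt r)$ the crosscut $f(\DD\cap\partial B(\xi,r'))$ has length at most $C/\sqrt{\log(1/r)}$. It separates $x$ and $y$ from $0$.
\end{proof}

We recall Beurling's estimate \cite[\S III.9]{GM}. A Brownian path from $z\in W$ reaches distance $r$ from $z$ before it hits $\partial W$ with probability at most $\frac4\pi\sqrt{\delta(z)/r}$. The next lemma is a standard consequence.

\begin{lem}\label{geodesic}
Let $x\in\widehat W$ and $\beta(t)=\hat f(t\hat\phi(x))$ for $0\leq t\leq1$. Suppose that $z=\beta(t_0)$ lies in $W$ and that $\delta(z)\leq\eps<\rho/9$. Then $\dist_C(z',x)\leq16\eps$ for all $z'\in B(z,\delta(z))$.
\end{lem}

\begin{proof}
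Since $|z|\geq\rho-\eps>8\eps$, the circle $\partial B(z,8\eps)$ separates $z$ from $0$. It meets $\CC\setminus W$, so it contains a crosscut $\gamma$ which separates $z$, and hence $z'$, from $0$ \cite[\S2.4]{Pom}. The curve $\beta$ meets $\gamma$ before the time $t_0$. It suffices to show that it does not meet $\gamma$ afterwards.

Suppose it does. Map $W$ onto $\DD$ so that $z$ goes to $0$ and $\beta$ goes into the real axis. The image of $\gamma$ then contains an arc from the negative to the positive axis. Together with its complex conjugate, this arc surrounds $0$. By symmetry and conformal invariance, a Brownian path from $z$ hits $\gamma$ before $\partial W$ with probability at least $1/2$. This contradicts Beurling's estimate, as $4/(\pi\sqrt8)<1/2$.
\end{proof}

\begin{cor}\label{names}
Every $x\in\widehat W$ has a reduced name.
\end{cor}

\begin{proof}
Let $z$ be the first point of $\beta$ with $\delta(z)=2^{-k-5}$. If there is none, then $x\in W$ and we take $z=x$. Let $z_k$ be a point of $\Lambda_{k+10}$ nearest to $z$. Then $b(z_k)\geq2^{-k-6}$ and $\dist_C(z_k,x)\leq2^{-k-1}$.
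\end{proof}

\subsection{A barrier}

\begin{lem}\label{barrier}
The function $V=R^{1/8}$ satisfies $\Delta V\leq-V/(4R^2)$.
\end{lem}

\begin{proof}
Differentiation gives $\Delta\log R=-4/R^2$. The function $R$ does not depend on the base point. At the base point, Bieberbach's inequality gives
$$|\nabla\log R|=|f''(0)|/|f'(0)|^2\leq4/R,$$
so this bound holds everywhere. Hence
$$\Delta V/V=\tfrac18\Delta\log R+\tfrac1{64}|\nabla\log R|^2\leq-1/(4R^2).\qedhere$$
\end{proof}

\subsection{Two harmonic functions}
Let $F=\log(z/\phi)$, with $F(0)$ real. The functions
$$u_0=\Re F,\qquad u_1=\frac1z-\phi'(0)\Big(\frac1\phi-\overline\phi\Big)$$
are harmonic in $W$, since the poles at $0$ cancel. Put
$$g_0(z)=\log\max(|z|,\rho/2),\qquad g_1(z)=\overline z/\max(|z|,\rho/2)^2.$$
These are Lipschitz functions which do not depend on $W$. We have
\begin{equation}\label{bdry}
|u_j|\leq C,\qquad |u_j-g_j|\leq C\delta^{1/2}\qquad(j=0,1).
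\end{equation}
Indeed, for $|z|\geq\rho/2$ both differences are at most $C(1-|\phi|)$ by \eqref{schwarz}, and \eqref{koebe} applies. For $|z|<\rho/2$ we use the maximum principle and $\delta\geq\rho/2$.

These functions determine the Riemann map:
\begin{equation}\label{formula}
\phi'(0)=e^{-u_0(0)},\qquad|\phi(z)|=|z|e^{-u_0(z)},\qquad
\phi(z)=\phi'(0)\,\frac{z\,(1-|\phi(z)|^2)}{1-zu_1(z)}.
\end{equation}
By \eqref{schwarz}, the last denominator has modulus at least $\rho(1-|\phi(z)|)$.

\section{Proofs}
\label{sec:proofs}

\subsection{Proof of Theorem~\ref{circuits}}
The main step is the following.

\begin{prop}\label{dirichlet}
From a picture of level $O(n)$ and a point $z\in W\cap\Lambda_n$ with $\delta(z)\geq2^{-n}$, shallow circuits compute $u_0(z)$ and $u_1(z)$ to within $2^{-n}$.
\end{prop}

\begin{proof}
Write $(u,g)$ for either pair $(u_j,g_j)$. We will approximate $u(z)$ by a sum of $2^{O(n)}$ constants which do not depend on $W$, each switched on or off by a simple test on the picture.

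\smallskip
\noindent\emph{Cells.}
Consider half-open dyadic squares $Q$ of side $\ell=\ell(Q)\leq1$ and centre $z_Q$. Call $Q$ \emph{free} if $z_Q$ is $4\ell$-far. At scales too fine for the picture, fix the outcomes of this test in any way consistent with \eqref{test}; the circuit will not consult them. A \emph{cell} is a maximal free square which meets $W$, and therefore lies in $W$.

No unit square meeting $W$ is free, and all small squares around a point of $W$ are free. So the cells partition $W$, and each has a parent which is not free. By \eqref{test}, a cell satisfies $4\ell<\delta(z_Q)<17\ell$. Setting $D_Q=B(z_Q,2\ell)$, we get
\begin{equation}\label{cells}
3\ell<\delta<18\ell\ \text{ on }Q,\qquad 2\ell<\delta<19\ell\ \text{ on }\overline{D_Q}.
\end{equation}
In particular, if a cell $Q'$ meets $\partial D_Q$, then $1/8\leq\ell(Q')/\ell(Q)\leq4$.

\smallskip
\noindent\emph{Iteration.}
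For a bounded Borel function $v$ on $W$ and a point $y$ in a cell $Q$, let $Tv(y)$ be the Poisson integral of $v$ over $\partial D_Q$, evaluated at $y$. The operator $T$ is positive, and $Tu=u$. We claim that
\begin{equation}\label{contract}
TV\leq\theta V,\qquad\theta=1-10^{-5}.
\end{equation}
On $D_Q$ we have $2\ell<R<76\ell$, so $V\geq V(y)/2$ there. By Lemma~\ref{barrier}, the function
$$\xi\mapsto V(\xi)+\frac{V(y)}{32\cdot76^2\ell^2}\,\big(|\xi-z_Q|^2-4\ell^2\big)$$
is superharmonic in $D_Q$. It equals $V$ on $\partial D_Q$, so its value at $y$ is at least $TV(y)$. Since $|y-z_Q|<\ell$, this gives \eqref{contract}.

Let $g^*$ be equal to $g(z_Q)$ on each cell $Q$. By \eqref{bdry} and \eqref{cells}, $|u-g^*|\leq CV$. Hence
\begin{equation}\label{iterate}
|u-T^Mg^*|=|T^M(u-g^*)|\leq C\theta^M.
\end{equation}

\smallskip
\noindent\emph{Truncation.}
With $\xi=(y-z_Q)/(2\ell)$, put $e^Q_k(y)=\xi^k$ for $k\geq0$, and $e^Q_k(y)=\overline\xi^{\,|k|}$ for $k<0$. Let $m_Q$ be normalized arc length on $\partial D_Q$. Expanding the Poisson kernel gives $T=\sum_{k\in\ZZ}T_k$, where
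$$T_kv(y)=e^Q_k(y)\int\overline{e^Q_k}\,v\,dm_Q\qquad(y\in Q).$$
Since $|\xi|<1/2$ on $Q$, the norm of $T_k$ on bounded functions is at most $2^{-|k|}$.

Expand $T^M$ as the sum of the products $T_{k_0}\cdots T_{k_{M-1}}$, and write $|\mathbf k|=\sum|k_\nu|$. The products with $|\mathbf k|>8M$ have total norm at most
\begin{equation}\label{tail}
2^{-4M}\Big(\sum_{k\in\ZZ}2^{-|k|/2}\Big)^M\leq(3/8)^M.
\end{equation}
Choose $M=O(n)$ so that discarding them, together with \eqref{iterate}, causes an error below $2^{-n-1}$. The remaining vectors $\mathbf k$, written in unary, are strings of length $O(n)$.

\smallskip
\noindent\emph{The sum.}
A \emph{chain} is a sequence $Q_0,\dots,Q_M$ of dyadic squares meeting $\DD$ such that:
\begin{itemize}
\item $z\in Q_0$ and $\ell(Q_0)\geq2^{-n-5}$;
\item $Q_\nu$ meets $\partial D_{Q_{\nu-1}}$, and $1/8\leq\ell(Q_\nu)/\ell(Q_{\nu-1})\leq4$.
\end{itemize}
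Each square has a bounded number of possible successors. So chains are coded by strings of length $O(n)$, and their squares have sides at least $2^{-O(n)}$. Call a chain \emph{admissible} if all its squares are maximal free squares. By induction they are then cells. Splitting each circle among the cells which meet it, and setting $k_M=0$, we see that $T_{k_0}\cdots T_{k_{M-1}}g^*(z)$ is the sum over admissible chains of
\begin{equation}\label{weight}
e^{Q_0}_{k_0}(z)\;g(z_{Q_M})\prod_{\nu=1}^M\int_{Q_\nu}\overline{e^{Q_{\nu-1}}_{k_{\nu-1}}}\;e^{Q_\nu}_{k_\nu}\;dm_{Q_{\nu-1}}.
\end{equation}

The number \eqref{weight} does not depend on $W$. Each integral in it has modulus at most $1$. It is taken over a bounded number of arcs, and its integrand is $O(n)$-Lipschitz in the angle. So Riemann sums compute \eqref{weight} to $O(n)$ digits in space $O(n)$, and we build these rounded constants into the circuit. There are $2^{O(n)}$ of them, so $O(n)$ digits keep the total rounding error below $2^{-n-1}$.

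Admissibility says that certain squares are free and that their ancestors are not. This is a conjunction of ORs of pixels and of negations of such ORs. The circuit tests all chains in parallel and adds the constants of the admissible ones. It does so for each of the $2^{O(n)}$ possible points $z$, and selects the result which matches the input.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{circuits}(a)]
If $|\phi(z)|\leq1-2^{-n}$, then $\delta(z)\geq c4^{-n}$ by \eqref{koebe}, and the denominator in \eqref{formula} is at least $\rho2^{-n}$. It therefore suffices to know $u_0(0)$, $u_0(z)$ and $u_1(z)$ to $O(n)$ digits. Proposition~\ref{dirichlet} provides these, and a table evaluates \eqref{formula}.
\end{proof}

For part (b), let $\Gamma_m$ be the grid graph on the $2^{-m}$-far points of $\Lambda_m\cap\DD$, with edges between lattice neighbours. We have $\delta>2^{-m-1}$ on its edges. Thus its vertices which are connected to $0$ lie in $W$ and have clearance at least $2^{-m-1}$.

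Conversely, every $z\in W\cap\Lambda_m$ with $b(z)\geq2^{2-m}$ is connected to $0$ in $\Gamma_m$. To see this, join $0$ to $z$ by a path on which $\delta>3.5\cdot2^{-m}$. All corners of the lattice squares met by this path have $\delta>2^{1-m}$, so they are vertices.

\begin{proof}[Proof of Theorem~\ref{circuits}(b)]
Let $m=n+2$ and $r=2^{-m}$. We find a path from $0$ to $z$ in $\Gamma_m$ by a standard device (see \cite{NT}). Order the edges, and keep an edge if its endpoints are not connected by earlier edges. The kept edges form a spanning forest. The path from $0$ to $z$ in this forest traverses a kept edge from $a$ to $a'$ exactly when, after that edge is deleted, $0$ is connected to $a$ and $a'$ is connected to $z$. So two layers of \textsc{Maze} gates mark the oriented edges of a simple path $\gamma$ from $0$ to $z$. Its length is at most $C/r$.

We have
$$F(z)=u_0(0)+\int_\gamma(\partial_xu_0-i\partial_yu_0)\,d\xi.$$
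By \eqref{bdry}, the second derivatives of $u_0$ are at most $C/r^2$ within distance $r/4$ of $\gamma$. Let $h<r/4$ be a power of two. Replace the derivatives by difference quotients with step $h$, the integral by a Riemann sum with mesh $h$, and the values of $u_0$ by approximations to within $h^2$. The total error is at most $Ch/r^3$, which is small enough for some $h=2^{-O(n)}$.

Proposition~\ref{dirichlet} supplies all the required values in parallel. The circuit adds the terms which belong to marked edges, and a table gives $\phi(z)=ze^{-F(z)}$.
\end{proof}

\subsection{Proof of Theorem~\ref{main} and Corollary~\ref{lc}}
Evaluating the circuits of Theorem~\ref{circuits}(b), we can compute $\phi(z)$ to within $2^{-m}$ in space $O(m)$, whenever $z\in\Lambda_m$ and $b(z)\geq2^{-m}$.

For part (a), choose $k=2n+O(1)$ so that $|\phi(z_k)-\hat\phi(x)|<2^{-n-1}$, as Proposition~\ref{twosided} allows. The name is reduced, so $\phi(z_k)$ can be computed to the required precision in space $O(n)$. For part (b) we need a lemma.

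\begin{lem}\label{inverse}
If $\zeta$ is a dyadic point with $O(n)$ digits and $|\zeta|\leq1-2^{-n}$, then $f(\zeta)$ can be computed to within $2^{-n}$ in space $O(n)$.
\end{lem}

\begin{proof}
By \eqref{koebe}, $b(f(\zeta))\geq c4^{-n}$, and $|\phi'|\leq1/\delta$. So for a suitable $m=4n+O(1)$, a point $a\in\Lambda_m$ nearest to $f(\zeta)$ is connected to $0$ in $\Gamma_m$ and satisfies $|\phi(a)-\zeta|\leq2^{-2n-4}$. Run through the vertices connected to $0$, computing $\phi$ at each, until one is certified to satisfy $|\phi(a)-\zeta|\leq2^{-2n-2}$. For this vertex, \eqref{schwarz} gives $|a-f(\zeta)|\leq2^{-n-1}$.
\end{proof}

Now let $\zeta\in\overline\DD$ and $N=C4^n$. From the oracle we obtain a dyadic point $\zeta'$ with $O(N)$ digits such that $|\zeta'-\zeta|\leq2^{-N}$ and $|\zeta'|\leq1-2^{-N-2}$. For $C$ large, Proposition~\ref{twosided} gives $\dist_C(f(\zeta'),\hat f(\zeta))<2^{-n-1}$.

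Put $\eps=2^{-n-8}$, $h=2^{-N-5}\eps$ and $\beta(t)=f(t\zeta')$. By \eqref{schwarz}, $\beta$ moves by at most $\eps/8$ in time $h$. For $t=0,h,2h,\dots$ use Lemma~\ref{inverse} to find $a_t\in\Lambda_{n+10}$ with $|a_t-\beta(t)|<\eps/4$. Stop when $a_t$ is $\eps$-near or when $t=1$, and output $a_t$. This takes space $O(N)$.

All earlier points were $\eps$-far, so $\delta>5\eps/8$ on $\beta([0,t])$. Hence $b(a_t)\geq3\eps/8>2^{-n-10}$. If $t=1$, then $\dist_C(a_t,f(\zeta'))<\eps/4$. Otherwise $\delta(\beta(t))<9\eps/4$, and Lemma~\ref{geodesic} gives $\dist_C(a_t,f(\zeta'))\leq36\eps<2^{-n-1}$. In both cases $\dist_C(a_t,\hat f(\zeta))<2^{-n}$. This proves Theorem~\ref{main}.

For Corollary~\ref{lc}, choose $\zeta'$ in the same way with $m$ in place of $N$, and apply Lemma~\ref{inverse}. Two points of $W$ at crosscut distance less than $r$ are at Euclidean distance at most $\max(r,\eta(r))$. So the last assertion follows from Proposition~\ref{twosided}.\qed

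\subsection{Proof of Theorem~\ref{maze}}
By \cite{ABCDR}, it suffices to find the winner of a completed game of Hex. Colour the border of the board in the usual way, and orient each edge between a black and a white hexagon so that black is on its left. These edges form disjoint cycles and two paths. The paths start at two opposite corners and end at the other two, and the corner reached by the first path determines the winner \cite{Gale}.

Draw the hexagons as bricks, so that the curves become lattice paths. Place the board inside the square
$$E=\{|\Re z|\leq1/4,\ -3/4\leq\Im z\leq-1/4\},$$
which lies just below $S$. Prolong the two paths outside the board so that they leave $E$ upwards, next to the points $q_\pm=\pm1/8-i/4$. We may assume that $E$ is divided into $N\times N$ tiles, and that the curves pass through the centres of adjacent tiles. Here $N$ is a large power of two, polynomial in the size of the board. The content of each tile depends on a bounded number of input bits. We must decide whether the first path exits at $q_+$ or at $q_-$.

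\smallskip
\noindent\emph{Unwinding the cycles.}
We cannot use the curves as corridors, because the cycles would destroy simple connectivity. We turn them into spirals. Divide each tile into $K\times K$ square \emph{rooms}, where $K=4N^2$, and let $w$ be the side of a room. Replace each curve by $K$ parallel lanes of rooms, numbered from right to left with respect to the direction of travel.

Where the curve goes straight, the lanes are the rows or the columns of the tile. Where it turns left, lane $p$ goes straight until it reaches the row or column of the outgoing lane $p+1$, and continues as that lane. Where it turns right, lane $p$ continues in the same way as lane $p-1$. A lane with no continuation stops before the tile, and a lane with no predecessor starts after it. The lanes within a tile are nested, so they are disjoint.

One circuit of a cycle changes the number of a lane by $\pm4$, since this is the number of left turns minus the number of right turns. So no lane is closed. The first path has at most $N^2$ turns, so the lane which starts along it with number $K/2$ survives to the exit. Let $z$ be the centre of its first room.

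\smallskip
\noindent\emph{The domain.}
Call a side of a room \emph{open} if a lane crosses it. All other sides, and the rest of $\partial S$, are \emph{walls}. Each lane enters $S$ at most once. So the rooms and $S$, joined through the open sides, form a forest. Complete it to a spanning tree by choosing some walls between pairs of rooms.

Let $2^{-n}=w/2$, and make a gap of width $2^{-An-2}$ in the middle of each chosen wall. The interiors of the rooms, the rectangle $S$, the open sides and the gaps form a domain $W\in\cW$, which is simply connected because it is a tree of convex pieces. Also $z\in\Lambda_n$, $b(z)\geq2^{-n}$ and $n=O(\log N)$.

We do not need to compute the gaps. Colour a pixel of level $An$ black if it lies within $\frac32\,2^{-An}$ of a wall. This is a valid picture of $W$ wherever the gaps are, and each pixel depends on a bounded number of input bits.

\smallskip
\noindent\emph{Reading the answer.}
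Let $\phi_S$ be the Riemann map of $S$. As $N\to\infty$, the openings in $\partial S$ shrink to $q_\pm$. By the kernel theorem \cite[\S1.4]{Pom}, $\phi\to\phi_S$ locally uniformly in $S$, for any sequence of positions. Suppose the first path exits at $q_\pm$, and fix a small $r>0$. For large $N$, the semicircle in $S$ of radius $2r$ about $q_\pm$ is a crosscut which separates both $z$ and $q_\pm+ir$ from $0$. Hence $|\phi(z)-\phi(q_\pm+ir)|\leq C\sqrt r$ by Proposition~\ref{twosided}.

Thus $\phi(z)$ is as close as we wish to $\phi_S(q_\pm)$ once $N$ is large. The points $\phi_S(q_+)$ and $\phi_S(q_-)$ are fixed and distinct, so a fixed precision identifies the winner.\qed

\subsection{Proof of Theorem~\ref{pspace}}
The gaps in the preceding proof were not constructed explicitly. To obtain a polynomial-time computable boundary, we need a maze which is a tree from the start.

\smallskip
\noindent\emph{Formulas as monotone maps.}
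Represent true by $+1$ and false by $-1$. Define maps $\ZZ\to\ZZ$, which we call \emph{letters}, by
$$\alpha_\pm(p)=\begin{cases}p+\sgn p,&p\neq0,\\ \pm1,&p=0,\end{cases}\qquad
\sigma_\pm(p)=p\pm1,\qquad
\kappa_\pm(p)=\begin{cases}p\mp1,&\pm p\geq2,\\ p,&\text{otherwise}.\end{cases}$$
Each is nondecreasing and moves every integer by at most $1$. For truth values $v$ and $v'$ we have
\begin{equation}\label{gates}
\kappa_+\kappa_+\alpha_{v'}\sigma_+\alpha_v=\alpha_{\max(v,v')},\qquad
\kappa_-\kappa_-\alpha_{v'}\sigma_-\alpha_v=\alpha_{\min(v,v')}.
\end{equation}
To check the first identity, apply the letters from right to left. A negative $p$ goes to $p-1$, $p$, $p-1$, and stays there. A positive $p$ goes to $p+1$, $p+2$, $p+3$, $p+2$, $p+1$. If $v=1$, then $0$ goes to $1,2,3,2,1$. If $v=-1$, it goes to $-1,0,v'$, and stays there. The second identity follows by reflection.

Code quantified Boolean formulas in prenex form by integers $j\geq1$; deciding their truth is $\mathsf{PSPACE}$-complete \cite{SM}. An integer which is not a code stands for a fixed false formula. Let $j$ have $s$ binary digits. After adding dummy variables, its formula expands into a complete binary tree of ANDs and ORs of depth $s$, with constants at the leaves. Applying \eqref{gates} recursively, we get letters $\lambda_1,\dots,\lambda_L$, where $L=2^{s+2}-3$, such that
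$$\lambda_L\cdots\lambda_1=\alpha_v$$
and $v$ is the truth value of the formula. Descending the tree, we can find $\lambda_t$ from $j$ and $t$ in time polynomial in $s$. For $L<t\leq2L$, put $\lambda_t=\kappa_+\kappa_-$.

\smallskip
\noindent\emph{The domain.}
Take as vertices the integer points $(p,t)$ with $|p|\leq\min(t,2L-t)$, and the two points $(\pm1,2L)$. Join each vertex $(p,t-1)$, $t\leq2L$, to $(\lambda_t(p),t)$ by a segment. Since the maps $\lambda_t$ are monotone, no two segments cross. We obtain three plane trees, with roots $(-1,2L)$, $(0,2L)$ and $(1,2L)$. The vertex $(0,0)$ belongs to the tree with root $(v,2L)$.

Edges with no common vertex are at distance at least $1/2$ in the maximum norm. So the open $1/8$-neighbourhoods of the trees in this norm are three Jordan polygons with disjoint closures. Let $G_j$ be the image of their union under
$$(p,t)\mapsto j4^{-s-1}-i/4+w\big(p+i(t-2L)\big),\qquad w=2^{-4s-10}.$$
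It is attached to the right half of the bottom side of $S$ through three doors of width $w/4$. Its width and height are at most $2^{-3s-7}$, and its distance from the other sets $G_{j'}$ is at least $c4^{-s}$. These sets accumulate only at $-i/4$. Therefore
$$W=S\cup\bigcup_jG_j$$
is a Jordan domain in $\cW$. The perimeter of $G_j$ is $O(L^2w)=O(4^{-s})$, and there are $2^{s-1}$ indices with $s$ digits. So $\partial W$ is rectifiable.

To colour a pixel $(k,a)$, it suffices to know $\partial W$ near $a$ to within $2^{-k-2}$. We may ignore every $G_j$ of diameter less than $2^{-k-3}$. Only a bounded number of the others come near $a$. They have $s=O(k)$, and they can be located from $\Re a$. If $w<c2^{-k}$, we replace the boundary of $G_j$ by the image of the solid diamond $|p|\leq\min(t,2L-t)$, which is at Hausdorff distance $O(w)$ from it. Otherwise only a bounded number of edges come near $a$, and we compute them from the letters. So $\partial W$ is polynomial-time computable.

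Next, take two points of $W$ at distance $\tau$. Suppose that one of them lies in a set $G_j$ with $w>8\tau$. Then both lie in the neighbourhoods of two equal or adjacent edges, or in $S$ and the neighbourhood of an edge through a door. Locally, there are only finitely many such configurations of two overlapping convex polygons up to similarity. So the points are joined in $W$ by an arc of diameter $O(\tau)$. In the remaining case, each point lies in $S$ or in a set $G_j$ of diameter $O(w^{3/4})=O(\tau^{3/4})$. They are then joined through $S$ by an arc of diameter $O(\tau^{3/4})$. By Proposition~\ref{twosided}, $\phi$ is H\"older continuous with exponent $3/8$.

\smallskip
\noindent\emph{Reading the answer.}
Let $x,y\in\partial W$ be the images of $(0,-1/8)$ and $(1/2,2L)$. The point $y$ lies between the middle door and the right door. The point $x$ lies behind the right door if $v=1$, and behind the left door if $v=-1$. Hence
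$$\hat\phi(x)/\hat\phi(y)=e^{2\pi iv\omega},$$
where $\omega$ is the harmonic measure from $0$ of the short boundary arc between them.

This arc contains a segment of $\partial S$ of length $3w/8$, far from the corners. Comparison with $S$ gives $\omega\geq cw$. A Brownian path which reaches the arc first leaves $S$ through the right half of its bottom side, so $\omega<1/4$. Thus $\Im(\hat\phi(x)/\hat\phi(y))$ has the sign of $v$ and modulus at least $cw$. So $4s+O(1)$ digits of the two values determine $v$.

It remains to give reduced names without knowing $v$. For $y$, let $z_k$ be a point of $\Lambda_{k+10}$ nearest to $y+i2^{-k-2}$. Then $\dist_C(z_k,y)<2^{-k-1}$ and $b(z_k)\geq2^{-k-3}$. The semicircle in $S$ of radius $2w$ about the middle door shows that $\dist_C(x,y)\leq4w$. So the same $z_k$ serves for $x$ when $2^{-k}\geq8w$. When $2^{-k}\leq4w$, we use $x+i2^{-k-5}$. This point belongs to $\Lambda_{k+10}$, and following the tree shows that its clearance is at least $2^{-k-5}$.\qed

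\subsection{Proof of Theorem~\ref{lower}}
Both bounds come from hiding a short slit from the algorithm.

\begin{lem}\label{slit}
Let $W_0\in\cW$ satisfy $W_0\cap\{\Im z>-1/4\}=S$. Let $\zeta\in\DD$ with $|\zeta|\geq1/4$, and let $0<\eps<c$. There is an oracle for $\partial W_0$ with the following property. Its answers to any $c/\eps$ queries are also valid for some $W_1\in\cW$, obtained from $W_0$ by removing a slit of diameter $O(\eps)$ at the right side of $S$. Moreover, the Riemann maps satisfy $\phi_1=G\circ\phi_0$, where $|G(\xi)-\xi|\geq c\eps^2$ for all $\xi$ in the domain of $G$ with $|\xi-\zeta|\leq c$.
\end{lem}

\begin{proof}
By reflection, $\phi_0$ extends univalently across the right side of $S$. On the middle half of that side, $|\phi_0'|$ is $2\pi$ times the density of harmonic measure. Comparison with $S$ and with a half-plane gives $c\leq|\phi_0'|\leq C$ there. By the distortion theorem, $\phi_0$ is bi-Lipschitz near this segment, with uniform constants. So its image contains an arc of length at least $c$, at distance at least $c$ from $-\zeta$, near which $f_0$ is bi-Lipschitz.

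Choose at least $c/\eps$ points $\xi_j$ on this arc, at mutual distances at least $\eps$. Remove from $W_0$ the slit $f_0([(1-\eps)\xi_j,\xi_j))$ for one value of $j$. The slit lies within $C\eps$ of $p_j=f_0(\xi_j)$, and the points $p_j$ are $c\eps$-separated.

Let the oracle colour $(k,a)$ black exactly when $\dist(a,\partial W_0)\leq\frac32\,2^{-k}$. Black answers remain valid for every slit domain. A white answer is invalid for the $j$-th one only if $2^{-k}\leq2C\eps$ and $|a-p_j|\leq3C\eps$. Each query therefore excludes a bounded number of indices. After decreasing $c$, some index survives any $c/\eps$ queries.

Rotate the disk so that the surviving $\xi_j$ is $1$. With $J(\xi)=\xi+2+1/\xi$, the Riemann map $G$ of the slit disk is given by
$$J(G(\xi))=\Big(1-\frac{\eps^2}{(2-\eps)^2}\Big)J(\xi).$$
Hence $|J(G(\xi))-J(\xi)|\geq\eps^2|1+\xi|^2/4$, which is at least $c\eps^2$ near $\zeta$. Since $|G(\xi)|\geq|\xi|$ and $J$ is Lipschitz on $\{|\xi|\geq1/5\}$, the estimate follows.
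\end{proof}

For $\hat\phi$, take $W_0=S$, $x=-1/4$ and $\zeta=\phi_0(x)$. The constant sequence is a reduced name of $x$ in $W_0$ and in $W_1$. With $\eps=C2^{-n/2}$ we get $|\phi_1(x)-\phi_0(x)|>2^{1-n}$. So an algorithm which makes fewer than $c2^{n/2}$ queries is wrong for one of the two domains.

For $\hat f$, put $w=2^{5-n}$. Take a simple lattice path with mesh $w$ and at least $c/w^2$ edges, which starts at $-i/4$ and then winds back and forth in the interior of $E$. Let $z^*$ be its last vertex. Let $W_0$ be the union of $S$ and the open $w/4$-neighbourhood of this path in the maximum norm. Then $b(z^*)\geq w/4$, both in $W_0$ and in $W_1$. The input will be $\zeta=\phi_0(z^*)$.

Any path in $W_0$ from $0$ to the disk $D=B(z^*,w/16)$ has length at least $c/w$ inside the corridor, where $R\leq Cw$. Integrating $1/R$ along the image of a radius gives $1-|\phi_0|\leq2e^{-c/w^2}$ on $D$. Together with $|\phi_0'|\leq(1-|\phi_0|^2)/\delta$, this yields
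\begin{equation}\label{crowd}
\diam\phi_0(D)\leq Ce^{-c_1/w^2}
\end{equation}
for a constant $c_1>0$. Put $\eps=e^{-c_1/(3w^2)}$, and suppose that an algorithm makes at most $c/\eps$ queries on the oracle of Lemma~\ref{slit}. It then gives the same output $a$ for $W_0$ and for $W_1$.

Correctness for $W_0$ and \eqref{local} give $|a-z^*|<2^{-n}$. Correctness for $W_1$ then places $y=f_1(\zeta)$ at crosscut distance less than $2^{1-n}=w/16$ from $z^*$. By \eqref{local} again, $y\in D$. The point $\xi=\phi_0(y)$ satisfies $G(\xi)=\zeta$. So Lemma~\ref{slit} and \eqref{crowd} give
$$c\eps^2\leq|\zeta-\xi|\leq C\eps^3,$$
which is false for large $n$. The algorithm must therefore make more than $c/\eps\geq2^{c4^n}$ queries.

An algorithm which uses space $s$ runs in time $2^{O(s)}$. The assertions on space and time now follow from these two bounds and Theorem~\ref{main}.\qed

\end{document}
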